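\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,mathrsfs}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\g}{\mathfrak}
\newcommand{\ood}{{\overline{1}}}
\newcommand{\eev}{{\overline{0}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sseq}{\subseteq}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathscr H}
\newcommand{\cB}{\mathscr B}
\newcommand{\cL}{\mathscr L}
\newcommand{\cV}{\mathscr V}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rmk}{Remark}
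\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Stability and restriction for Banach--Lie supergroups]
{An elementary proof of the stability and restriction theorems
for Banach--Lie supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Merigon, Neeb and Salmasian that a
pre-representation of a Banach--Lie supergroup determines a unique smooth
unitary representation, and a unique analytic one when analytic vectors are
dense. The Lie superalgebra acts on the algebraic antidual of the given domain.
One commutation relation shows that the smooth vectors form a submodule, and one
binomial estimate shows that the analytic vectors do. We also give a short proof
of the existence of restriction functors. Only textbook functional analysis is
used.
\end{abstract}

\maketitle

\section{Introduction}

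In the approach of Carmeli, Cassinelli, Toigo and Varadarajan \cite{CCTV}, a
unitary representation of a Lie supergroup $(G,\g g)$ consists of a unitary
representation $(\pi,\cH)$ of the Lie group $G$ and a compatible action of the
Lie superalgebra $\g g=\g g_\eev\oplus\g g_\ood$. Odd elements usually act by
unbounded operators, so a domain has to be specified. The canonical candidates
are the spaces $\cH^\infty$ and $\cH^\omega$ of smooth and of analytic vectors.
Two questions arise.
\begin{enumerate}
\item[(i)] If $\g g$ is given on some other dense domain $\cB$, does it act on
$\cH^\infty$ and on $\cH^\omega$?
\item[(ii)] Can a representation be restricted to a subsupergroup, whose smooth
and analytic vectors may form larger spaces?
\end{enumerate}
In finite dimensions these questions are treated in \cite{CCTV}. For Banach--Lie
supergroups, Merigon, Neeb and Salmasian answered them by their Stability
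Theorem and Restriction Theorem \cite[Thms.~4.10 and 4.12]{MNS}.

Their proof has four main ingredients. The first is the essential
self-adjointness of the odd operators, which is used to carry each algebraic
relation from $\cB$ to $\cH^\infty$. The second is the description of
$\cH^\infty$ as the common domain of all products of generators
\cite[Thm.~9.4]{Ne1}, which rests on refinements of Chernoff's theorem. The
third is the covariance of the odd operators under $G$, derived from the
Fr\'echet topology of $\cH^\infty$ and a lemma from \cite{JoMo}. The fourth is
holomorphic continuation, by means of the Baker--Campbell--Hausdorff series and
Hartogs' theorem in Banach spaces. Neeb and Salmasian \cite{NeSa} later
simplified the second ingredient by an argument with the Trotter formula, and
extended the Stability Theorem to Fr\'echet--Lie supergroups with the Trotter
property.

The purpose of this article is to prove the Stability Theorem of \cite{MNS},
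with its original hypotheses and conclusions, without these tools. We let $\g g$
act on the space $\cB^\times$ of all conjugate-linear functionals on $\cB$. This
space contains $\cH$, and on it the operators are everywhere defined, depend
linearly on $\g g$, and satisfy the bracket relations. It remains to see that
$\cH^\infty$ and $\cH^\omega$ are invariant. Since linearity is already known,
no product formula is needed to identify $\cH^\infty$ as the largest
$\g g_\eev$-invariant subspace of $\cB^\times$ lying in $\cH$. The span of
$\g g_\ood\cH^\infty$ is another such subspace, so $\cH^\infty$ is
$\g g$-invariant. For analytic vectors we write
\[
\|y^nxv\|^2=|\la y^{2n}xv,xv\ra|\qquad(y\in\g g_\eev),
\]
commute $x$ past $y^{2n}$, and move the resulting elements of $\g g$ onto the
fixed smooth vector $xv$. Covariance under the identity component of $G$ plays
no part in this. It is needed for the Restriction Theorem, and we obtain it from
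a first order Taylor expansion.

Several ideas come from earlier work. The action on $\cB^\times$ is a form of the
adjoint representation of Powers \cite{Po}, and relations are also tested
against $\cB$ in \cite[Sec.~4]{MoSa}. The inequality \eqref{eq-odd} and its use
on Cauchy sequences appear in \cite[proofs of Lems.~1 and 2]{CCTV}; see also
\cite[Lem.~2.3]{MNS}. The commutator in Proposition \ref{prop-smooth} and the
constant curve in Proposition \ref{prop-cov} are those of
\cite[Props.~4.5 and 4.8]{MNS}. The doubling of the exponent displayed above is
an infinitesimal version of Neeb's theorem that $u$ is an analytic vector
whenever $\la\pi(\cdot)u,u\ra$ is analytic \cite{Ne2}. That theorem and
covariance together also give the invariance of $\cH^\omega$, which we recall as
being the route of \cite[Sec.~6]{NeSa}. Our estimate needs neither of them. It
does use the norm of $\g g$, and we make no claim about the Fr\'echet case.

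Section \ref{sec-not} fixes notation and lists the textbook facts we use.
Section \ref{sec-vec} proves two lemmas about Banach--Lie groups. The main
results, Theorems \ref{thm-stab} and \ref{thm-res}, are proved in Section
\ref{sec-super}. Appendix \ref{app} reconciles two standard definitions of an
analytic map.

\section{Notation and preliminaries}
\label{sec-not}

Inner products are linear in the first variable. The domain, closure and adjoint
of an operator $T$ are written $\cD(T)$, $\overline T$ and $T^*$. Unitary
representations of groups are strongly continuous. Besides Stone's theorem, we
use the following facts.
\begin{enumerate}
\item[(F1)] Let $A$ be skew-adjoint, and let $\cL\sseq\cD(A)$ be a dense
subspace of the Hilbert space which is invariant under all $e^{tA}$, $t\in\R$.
Then $\cL$ is a \emph{core} for $A$, that is, $\overline{A|_\cL}=A$
\cite[Thm.~VIII.11]{ReSi}.
\item[(F2)] A lower semicontinuous seminorm on a Banach space is continuous, and
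a separately continuous multilinear map between Banach spaces is bounded. These
are forms of the uniform boundedness principle.
\item[(F3)] The exponential map of a Banach--Lie group is an analytic chart near
$0$. Hence its image generates the identity component, and morphisms of
Banach--Lie groups are analytic.
\end{enumerate}
A map between open subsets of Banach spaces is \emph{analytic} if near each
point it is the sum of a series of continuous homogeneous polynomials $p_n$ of
degree $n$ with $\|p_n\|:=\sup_{\|y\|\leq1}\|p_n(y)\|\leq CR^n$ for some $C,R>0$
(see Appendix \ref{app}).

\begin{definition}
A \emph{Banach--Lie supergroup} $(G,\g g)$ consists of the following data.
\begin{enumerate}
\item[(i)] A real Lie superalgebra $\g g=\g g_\eev\oplus\g g_\ood$ which is a
Banach space, with both summands closed and $\|[x,y]\|\leq\|x\|\,\|y\|$.
\item[(ii)] A Banach--Lie group $G$ with $\Lie(G)=\g g_\eev$.
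\item[(iii)] A morphism $\Ad$ from $G$ to the Banach--Lie group of continuous
even automorphisms of $\g g$ whose differential is $y\mapsto\ad_y$. Thus
$\Ad(\exp y)=e^{\ad_y}$.
\end{enumerate}
A \emph{morphism} $(\phi,\varphi):(H,\g h)\to(G,\g g)$ consists of a morphism of
Banach--Lie groups $\phi$ and a continuous homomorphism of Lie superalgebras
$\varphi$ which extends the differential of $\phi$ and satisfies
$\varphi\circ\Ad(h)=\Ad(\phi(h))\circ\varphi$ for $h\in H$. When both maps are
injective, $(H,\g h)$ is called an \emph{integral subsupergroup}.
\end{definition}

\section{Smooth and analytic vectors for Banach--Lie groups}
\label{sec-vec}

Let $(\pi,\cH)$ be a unitary representation of a Banach--Lie group $G$ with Lie
algebra $\g g_\eev$. For $y\in\g g_\eev$, let $\dd\pi(y)$ be the skew-adjoint
generator of $t\mapsto\pi(\exp ty)$. Let $\cH^\infty$ and $\cH^\omega$ consist
of the vectors $v$ whose orbit map $g\mapsto\pi(g)v$ is smooth, respectively
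analytic. Both spaces are $G$-invariant. The representation is called
\emph{smooth} if $\cH^\infty$ is dense and \emph{analytic} if $\cH^\omega$ is
dense.

If $v\in\cH^\infty$, then $y\mapsto\dd\pi(y)v$ is the differential of the orbit
map at the identity, so it is linear and bounded. Differentiating the orbit map
along a left invariant vector field shows that $\dd\pi(y)v\in\cH^\infty$.
Conjugation of one-parameter groups gives
\begin{equation}
\label{eq-evencov}
\dd\pi(e^{\ad_y}a)\,\pi(\exp y)=\pi(\exp y)\,\dd\pi(a)
\quad\text{for }a,y\in\g g_\eev.
\end{equation}
Finally, for $v\in\cD(\dd\pi(y)^n)$ the $n$-th derivative of
$t\mapsto\pi(\exp ty)v$ has constant norm $\|\dd\pi(y)^nv\|$. By Taylor's
formula,
\begin{equation}
\label{eq-taylor}
\Big\|\pi(\exp y)v-\sum_{k=0}^{n-1}\frac1{k!}\dd\pi(y)^kv\Big\|
\leq\frac1{n!}\|\dd\pi(y)^nv\|.
\end{equation}

The next two lemmas are known; compare \cite[Thm.~9.4]{Ne1},
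\cite[Sec.~1]{NSZ} and \cite[Lem.~3.2]{MNS}. In the form needed here they follow
directly from \eqref{eq-taylor}.

\begin{lemma}
\label{lem-smooth}
Let $\cV\sseq\bigcap_{y\in\g g_\eev}\cD(\dd\pi(y))$ be a subspace which is
invariant under every $\dd\pi(y)$, and suppose that $y\mapsto\dd\pi(y)|_\cV$ is
$\R$-linear. Then every $v\in\cV$ is smooth, and the multilinear maps
\[
\omega_n(y_1,\ldots,y_n)=\dd\pi(y_1)\cdots\dd\pi(y_n)v
\]
are bounded.
\end{lemma}

\begin{proof}
We start from $\omega_0=v$ and assume that $\omega_{n-1}$ is bounded. The first
order case of \eqref{eq-taylor} and the definition of $\dd\pi(y_1)$ give
\[
\|\omega_n(y_1,\ldots,y_n)\|
=\sup_{t>0}\frac1t\big\|(\pi(\exp ty_1)-1)\,\omega_{n-1}(y_2,\ldots,y_n)\big\|.
\]
This is a supremum of continuous functions, hence a lower semicontinuous
seminorm in each variable. By (F2), $\omega_n$ is bounded.

Now consider $\Phi_n(g)=\pi(g)\circ\omega_n$ as a map from $G$ to the Banach
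space of bounded $n$-linear maps $\g g_\eev^n\to\cH$. The second order case of
\eqref{eq-taylor} gives
\[
\big\|\Phi_n(g\exp y)-\Phi_n(g)-\Phi_{n+1}(g)(y,\cdot,\ldots,\cdot)\big\|
\leq\tfrac12\|\omega_{n+2}\|\,\|y\|^2.
\]
By (F3), $\Phi_n$ is Fr\'echet differentiable, and its differential in the left
trivialization of $TG$ is $\Phi_{n+1}$. So all $\Phi_n$ are continuous, and if
all are $C^k$ then all are $C^{k+1}$. In particular the orbit map $\Phi_0$ is
smooth.
\end{proof}

\begin{lemma}
\label{lem-analytic}
A vector $v\in\cH^\infty$ is analytic if and only if there are $C,R>0$ such that
\begin{equation}
\label{eq-growth}
\|\dd\pi(y)^nv\|\leq CR^nn!\quad
\text{for all $n\geq0$ and all $y\in\g g_\eev$ with $\|y\|\leq1$.}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-smooth} with $\cV=\cH^\infty$, the homogeneous polynomials
$p_n(y)=\dd\pi(y)^nv/n!$ are continuous. If $v$ is analytic, then restriction to
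lines through $0$ shows that $\sum p_n$ is the power series of
$y\mapsto\pi(\exp y)v$ at $0$, which gives \eqref{eq-growth}. Conversely,
\eqref{eq-growth} and \eqref{eq-taylor} imply $\pi(\exp y)v=\sum p_n(y)$ for
$\|y\|<1/R$. Thus the orbit map is analytic near the identity, and by left
translation it is analytic everywhere.
\end{proof}

\section{Unitary representations of Banach--Lie supergroups}
\label{sec-super}

Let $(G,\g g)$ be a Banach--Lie supergroup. In the following two definitions,
which restate \cite[Defs.~4.1 and 4.2]{MNS}, $(\pi,\cH)$ is a unitary
representation of $G$ by even operators on a $\mathbb Z_2$-graded Hilbert space.
The grading projections commute with $\pi$, so $\cH^\infty$ and $\cH^\omega$ are
graded subspaces.

\begin{definition}
\label{def-rep}
Let $\cL=\cH^\infty$ (respectively, $\cL=\cH^\omega$). A triple
$(\pi,\rho^\pi,\cH)$ is a \emph{smooth} (respectively, \emph{analytic})
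\emph{unitary representation} of $(G,\g g)$ if the following conditions hold.
\begin{enumerate}
\item[(i)] $\cL$ is dense, and $\rho^\pi:\g g\to\End_\C(\cL)$ is a
representation of the Lie superalgebra $\g g$.
\item[(ii)] For $y\in\g g_\eev$ we have $\rho^\pi(y)=\dd\pi(y)|_\cL$.
\item[(iii)] For $x\in\g g_\ood$ the operator $e^{-\pi i/4}\rho^\pi(x)$ is
symmetric.
\item[(iv)] Each connected component of $G$ contains an element $g$ with
$\pi(g)\rho^\pi(x)\pi(g)^{-1}=\rho^\pi(\Ad(g)x)$ for all $x\in\g g_\ood$.
\end{enumerate}
\end{definition}

\begin{definition}
\label{def-pre}
A quadruple $(\pi,\cH,\cB,\rho^\cB)$ is a \emph{pre-representation} of
$(G,\g g)$ if the following conditions hold.
\begin{enumerate}
\item[(i)] $\cB$ is a dense graded subspace of $\cH$, and
$\rho^\cB:\g g\to\End_\C(\cB)$ is a representation of the Lie superalgebra
$\g g$.
\item[(ii)] For $y\in\g g_\eev$ we have $\cB\sseq\cD(\dd\pi(y))$ and
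$\rho^\cB(y)=\dd\pi(y)|_\cB$, and this operator is essentially skew-adjoint.
\item[(iii)] For $x\in\g g_\ood$ the operator $e^{-\pi i/4}\rho^\cB(x)$ is
symmetric.
\item[(iv)] Each connected component of $G$ contains an element $g$ with
$\pi(g)^{-1}\cB\sseq\cB$ and
$\pi(g)\rho^\cB(x)\pi(g)^{-1}=\rho^\cB(\Ad(g)x)$ on $\cB$ for all
$x\in\g g_\ood$.
\end{enumerate}
\end{definition}

No continuity of $\rho^\cB$ is assumed, and $\cB$ need not be $G$-invariant. By
(F1), a smooth or analytic unitary representation is a pre-representation with
$\cB=\cL$.

\begin{nota}
Fix a pre-representation $(\pi,\cH,\cB,\rho^\cB)$. Put $\eps_x=-1$ for even $x$
and $\eps_x=i$ for odd $x$. The symmetry required of an operator $T$
representing a homogeneous element $x$ then reads
\begin{equation}
\label{eq-sym}
\la Tv,w\ra=\eps_x\la v,Tw\ra\quad\text{for }v,w\in\cD(T).
\end{equation}
A densely defined operator with this property is closable, and its closure has
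the same property.

Let $\cB^\times$ be the space of all conjugate-linear maps $f:\cB\to\C$,
continuous or not. As $\cB$ is dense, $v\mapsto\la v,\cdot\ra$ identifies $\cH$
with a subspace of $\cB^\times$. For homogeneous $x\in\g g$ and $f\in\cB^\times$
define $xf\in\cB^\times$ by
\[
(xf)(b)=\eps_x\,f(\rho^\cB(x)b)\quad\text{for }b\in\cB,
\]
and extend additively to all $x\in\g g$. This expression is $\R$-linear in $x$
and $\C$-linear in $f$.
\end{nota}

\begin{lemma}
\label{lem-dual}
Let $x,z\in\g g$ be homogeneous, of parities $p(x),p(z)$, and let
$y\in\g g_\eev$.
\begin{enumerate}
\item[(i)] $[x,z]f=xzf-(-1)^{p(x)p(z)}zxf$ for all $f\in\cB^\times$.
\item[(ii)] If an operator $T$ in $\cH$ extends $\rho^\cB(x)$ and satisfies
\eqref{eq-sym}, then $Tv=xv$ for all $v\in\cD(T)$. This applies in particular to
$\rho^\cB(x)$ and to its closure.
\item[(iii)] $\cB$ is a core for $\dd\pi(y)$. For $v\in\cH$ we have $yv\in\cH$
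if and only if $v\in\cD(\dd\pi(y))$, and then $yv=\dd\pi(y)v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $s=(-1)^{p(x)p(z)}$. For each choice of parities we have
$\eps_{[x,z]}=-s\,\eps_x\eps_z$. Hence
\begin{align*}
(xzf-s\,zxf)(b)
&=\eps_x\eps_z\,f\big(\rho^\cB(z)\rho^\cB(x)b-s\,\rho^\cB(x)\rho^\cB(z)b\big)\\
&=-s\,\eps_x\eps_z\,f\big(\rho^\cB([x,z])b\big)=([x,z]f)(b).
\end{align*}

(ii) For $b\in\cB$ we have $\la Tv,b\ra=\eps_x\la v,\rho^\cB(x)b\ra=(xv)(b)$.

(iii) The skew-adjoint operator $\dd\pi(y)$ extends the skew-adjoint operator
$\overline{\rho^\cB(y)}$, so they coincide, and $\rho^\cB(y)^*=-\dd\pi(y)$. Since
$(yv)(b)=-\la v,\rho^\cB(y)b\ra$, the second assertion is the definition of the
adjoint.
\end{proof}

\begin{proposition}
\label{prop-smooth}
For every homogeneous $x\in\g g$ we have
\[
\cB\sseq\cH^\infty\sseq\cD\big(\overline{\rho^\cB(x)}\big)
\quad\text{and}\quad x\cH^\infty\sseq\cH^\infty.
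\]
\end{proposition}

\begin{proof}
Lemmas \ref{lem-dual}(iii) and \ref{lem-smooth} show that
\begin{equation}
\label{eq-max}
\text{every $\g g_\eev$-invariant subspace of $\cB^\times$ which lies in $\cH$
lies in $\cH^\infty$.}
\end{equation}
In particular $\cB\sseq\cH^\infty$. For even $x$ the remaining assertions follow
from Lemma \ref{lem-dual}(iii).

Let $x$ be odd. Since $x^2=\frac12[x,x]$, the relation \eqref{eq-sym} gives, for
$v\in\cB$,
\begin{equation}
\label{eq-odd}
\|xv\|^2=\tfrac i2\la v,[x,x]v\ra\leq\tfrac12\|v\|\,\|[x,x]v\|.
\end{equation}
Now let $v\in\cH^\infty$. By Lemma \ref{lem-dual}(iii) there are $b_j\in\cB$
with $b_j\to v$ and $[x,x]b_j\to[x,x]v$. By \eqref{eq-odd} the sequence $(xb_j)$
is Cauchy. Therefore $v\in\cD(\overline{\rho^\cB(x)})$, and $xv\in\cH$ by Lemma
\ref{lem-dual}(ii).

Thus the span of $\g g_\ood\cH^\infty$ lies in $\cH$. It is
$\g g_\eev$-invariant, because
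\[
y(xv)=x(yv)+[y,x]v\quad\text{for }y\in\g g_\eev.
\]
By \eqref{eq-max} it lies in $\cH^\infty$.
\end{proof}

On $\cH^\infty$ a homogeneous element $x$ therefore acts as
$\overline{\rho^\cB(x)}$, so \eqref{eq-sym} and \eqref{eq-odd} hold for all
smooth vectors. Moreover, for each $v\in\cH^\infty$ there is a constant $K_v$
with
\begin{equation}
\label{eq-bdd}
\|xv\|\leq K_v\|x\|\quad\text{for all homogeneous }x\in\g g.
\end{equation}
For even $x$ this was noted in Section \ref{sec-vec}. The odd case follows from
the even case, \eqref{eq-odd}, and $\|[x,x]\|\leq\|x\|^2$.

\begin{proposition}
\label{prop-analytic}
For every $x\in\g g$ we have $x\cH^\omega\sseq\cH^\omega$.
\end{proposition}

\begin{proof}
We may assume that $x$ is homogeneous and $\|x\|\leq1$. Let $v\in\cH^\omega$,
choose $C,R$ as in \eqref{eq-growth}, and put $u=xv\in\cH^\infty$. Let
$y\in\g g_\eev$ with $\|y\|\leq1$. The elements $x_k=\ad_y^k(x)$ are homogeneous
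of norm at most $1$, and $yx_k=x_ky+x_{k+1}$ on $\cB^\times$. By induction,
$y^mx=\sum_{k=0}^m\binom mk x_ky^{m-k}$. Using \eqref{eq-sym}, and then
\eqref{eq-growth} and \eqref{eq-bdd}, we obtain
\begin{align*}
\|y^nu\|^2=|\la y^{2n}xv,u\ra|
&\leq\sum_{k=0}^{2n}\binom{2n}{k}\,|\la y^{2n-k}v,x_ku\ra|\\
&\leq CK_u\,(2n)!\sum_{k=0}^{2n}\frac{R^{2n-k}}{k!}
\leq CK_u\,e^{1/R}\big((2R)^nn!\big)^2,
\end{align*}
where the last step uses $(2n)!\leq4^n(n!)^2$. By Lemma \ref{lem-analytic}, $u$
is analytic.
\end{proof}

Since $\cB$ need not lie in $\cH^\omega$, we must also recover $\rho^\cB$ from
the action on $\cH^\omega$. For homogeneous elements the next lemma is immediate
from (F1) and \eqref{eq-odd}. The averaging in its proof is there only to cover
inhomogeneous elements.

\begin{lemma}
\label{lem-core}
Suppose that $\cH^\omega$ is dense, and let $z\in\g g$. The operator
$v\mapsto zv$ with domain $\cH^\omega$ is closable. The graph $\mathscr G$ of
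its closure contains $(v,zv)$ for every $v\in\cH^\infty$.
\end{lemma}

\begin{proof}
Write $z=y+x$ with $y$ even and $x$ odd. By \eqref{eq-sym} the operator has a
densely defined adjoint, so it is closable. Put $U_t=\pi(\exp ty)$, and let
$w\in\cH^\infty$. By \eqref{eq-evencov} we have
$[x,x]U_tw=U_t(e^{-t\,\ad_y}[x,x])w$, which is continuous in $t$. So by
\eqref{eq-odd} the curve $t\mapsto xU_tw$ is continuous and
\begin{equation}
\label{eq-mean}
\int_0^1\|xU_tw\|^2\,dt=\tfrac i2\la w,cw\ra,
\quad\text{where }c=\int_0^1e^{-t\,\ad_y}[x,x]\,dt\in\g g_\eev.
\end{equation}
For $0<s\leq1$ put
\[
A_s(w)=\int_0^s(U_tw,zU_tw)\,dt
=\Big(\int_0^sU_tw\,dt,\ U_sw-w+\int_0^sxU_tw\,dt\Big).
\]
The first expression shows that $A_s(\cH^\omega)\sseq\mathscr G$. Given
$v\in\cH^\infty$, use (F1) to choose $w_j\in\cH^\omega$ with $w_j\to v$ and
$cw_j\to cv$. The second expression and \eqref{eq-mean} show that
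$A_s(w_j-v)\to0$. Hence $A_s(v)\in\mathscr G$, and
$(v,zv)=\lim_{s\to0}A_s(v)/s\in\mathscr G$.
\end{proof}

\begin{theorem}
\label{thm-stab}
\textbf{\upshape(Stability Theorem)}
For every pre-representation $(\pi,\cH,\cB,\rho^\cB)$ of a Banach--Lie
supergroup $(G,\g g)$ the following statements are true.
\begin{enumerate}
\item[(i)] There is exactly one map $\rho^\pi:\g g\to\End_\C(\cH^\infty)$ for
which $(\pi,\rho^\pi,\cH)$ is a smooth unitary representation of $(G,\g g)$ and
$\rho^\pi(x)|_\cB=\rho^\cB(x)$ for all $x\in\g g$.
\item[(ii)] If $(\pi,\cH)$ is analytic, there is exactly one map
$\rho^\pi:\g g\to\End_\C(\cH^\omega)$ for which $(\pi,\rho^\pi,\cH)$ is an
analytic unitary representation of $(G,\g g)$ and
$\overline{\rho^\pi(x)}\big|_\cB=\rho^\cB(x)$ for all $x\in\g g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cL=\cH^\infty$ in case (i) and $\cL=\cH^\omega$ in case (ii). This space
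is dense, in case (i) because it contains $\cB$. By Propositions
\ref{prop-smooth} and \ref{prop-analytic}, the formula $\rho^\pi(x)v=xv$ defines
a linear map $\g g\to\End_\C(\cL)$. It preserves brackets by Lemma
\ref{lem-dual}(i). It is related to $\rho^\cB$ as required, by Lemma
\ref{lem-dual}(ii) and, in case (ii), Lemma \ref{lem-core}.

For homogeneous $x$, the operator $\rho^\pi(x)$ is a restriction of
$\overline{\rho^\cB(x)}$. This closure satisfies \eqref{eq-sym} and equals
$\dd\pi(x)$ when $x$ is even. It has the parity of $x$, since the grading
projections are bounded and preserve $\cB$. This proves conditions (i)--(iii) of
Definition \ref{def-rep}. For condition (iv), take $g$ as in Definition
\ref{def-pre}(iv) and $x\in\g g_\ood$. The operator
$Tv=\pi(g)\,x\,\pi(g)^{-1}v$ on $\cH^\infty$ extends $\rho^\cB(\Ad(g)x)$ and
satisfies \eqref{eq-sym}. So $Tv=(\Ad(g)x)v$ by Lemma \ref{lem-dual}(ii).

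For uniqueness, let $\rho'$ be any map with the stated properties and let $x$ be
homogeneous. Then $\overline{\rho'(x)}$ extends $\rho^\cB(x)$ and satisfies
\eqref{eq-sym}. By Lemma \ref{lem-dual}(ii), $\rho'(x)v=xv$ for all $v\in\cL$.
\end{proof}

Morphisms of unitary representations of $(G,\g g)$ are the bounded even
operators which intertwine the actions of $G$ and of $\g g$.

\begin{corollary}
The category of analytic unitary representations of $(G,\g g)$ is isomorphic to
the full subcategory of those smooth unitary representations in which
$\cH^\omega$ is dense.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-stab}, extension from $\cH^\omega$ to $\cH^\infty$ and
restriction from $\cH^\infty$ to $\cH^\omega$ are mutually inverse on objects. A
bounded operator intertwining the actions of $G$ preserves smooth and analytic
vectors. By Lemma \ref{lem-core}, it intertwines the actions of $\g g$ on smooth
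vectors if and only if it does so on analytic vectors.
\end{proof}

To restrict representations to disconnected subgroups we need the relation in
Definition \ref{def-rep}(iv) for every element of $G$.

\begin{proposition}
\label{prop-cov}
For every pre-representation of $(G,\g g)$ and all $g\in G$, $x\in\g g_\ood$ and
$v\in\cH^\infty$, we have $\pi(g)xv=(\Ad(g)x)\pi(g)v$.
\end{proposition}

\begin{proof}
The elements $g$ for which this holds for all $x$ and $v$ form a subgroup. It
meets every component of $G$ by Theorem \ref{thm-stab}(i). By (F3) it is enough
to treat $g=\exp y$. Put
\[
U_t=\pi(\exp ty),\quad x_t=e^{t\,\ad_y}x,\quad
a_t=[x_t,x_t]=e^{t\,\ad_y}a_0,\quad r_t=U_tv-v-t\,yv.
\]
As $t\to0$ we have $r_t=O(t^2)$ by \eqref{eq-taylor}, and
\[
a_tr_t=U_ta_0v-a_tv-t\,a_tyv\to0
\]
by \eqref{eq-evencov} and \eqref{eq-bdd}. Hence $x_tr_t=o(t)$ by \eqref{eq-odd}.
Since $x_t=x+t[y,x]+O(t^2)$, it follows from \eqref{eq-bdd} that
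\begin{align*}
x_tU_tv=x_tv+t\,x_tyv+o(t)&=xv+t\big([y,x]v+xyv\big)+o(t)\\
&=xv+t\,yxv+o(t)=U_txv+o(t).
\end{align*}
Thus the curve $F(t)=U_{-t}x_tU_tv$ satisfies $F'(0)=0$. Replacing $(x,v)$ by
$(x_s,U_sv)$ replaces $F(t)$ by $U_sF(s+t)$, so $F'(s)=0$ for every $s$.
Therefore $F(1)=F(0)$, which is the assertion.
\end{proof}

\begin{theorem}
\label{thm-res}
\textbf{\upshape(Restriction Theorem)}
Let $(\phi,\varphi):(H,\g h)\to(G,\g g)$ be a morphism of Banach--Lie
supergroups, for instance an integral subsupergroup. Let $(\pi,\rho^\pi,\cH)$ be
a smooth (respectively, analytic) unitary representation of $(G,\g g)$, and let
$\cL$ be its space of smooth (respectively, analytic) vectors. Then $(H,\g h)$
has exactly one smooth (respectively, analytic) unitary representation
$(\sigma,\rho^\sigma,\cH)$ such that
\begin{enumerate}
\item[(i)] $\sigma=\pi\circ\phi$;
\item[(ii)] $\rho^\sigma(x)|_\cL=\rho^\pi(\varphi(x))$ for all $x\in\g h$.
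\end{enumerate}
\end{theorem}

\begin{proof}
Put $\sigma=\pi\circ\phi$, so that $\dd\sigma(y)=\dd\pi(\varphi(y))$ for
$y\in\g h_\eev$. Then $(\sigma,\cH,\cL,\rho^\pi\circ\varphi)$ is a
pre-representation of $(H,\g h)$. Indeed, it inherits conditions (i)--(iii) of
Definition \ref{def-pre} from the pre-representation $(\pi,\cH,\cL,\rho^\pi)$,
and condition (iv) holds for every $h\in H$ by Proposition \ref{prop-cov} with
$g=\phi(h)$. In the smooth case we conclude by Theorem \ref{thm-stab}(i). In the
analytic case, (F3) shows that $\cL$ consists of analytic vectors for $\sigma$.
So Theorem \ref{thm-stab}(ii) applies, and the closure in its statement can be
omitted.
\end{proof}

\begin{rmk}
The estimate in Proposition \ref{prop-analytic} replaces $R$ by $2R$. The
auxiliary result \cite[Prop.~4.9]{MNS} is more precise, in that it preserves
small radii of convergence. Neither theorem involves this refinement, and we have
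not reproved it.
\end{rmk}

\appendix

\section{Power series in Banach spaces}
\label{app}

In \cite{MNS}, following \cite{BoSi}, the series $\sum p_n$ which represents an
analytic map is only required to converge pointwise near $0$. It is well known
that this implies the bound $\|p_n\|\leq CR^n$ of Section \ref{sec-not}, and we
recall the argument. By Baire's theorem there is a closed ball, with centre
$y_0$ and radius $\delta>0$, on which all $p_n$ are bounded by one constant $M$.
Let $n\geq1$ and $\|h\|\leq\delta/n$. The $n$-th difference of the polynomial
$t\mapsto p_n(y_0+th)$ is
\[
n!\,p_n(h)=\sum_{k=0}^n(-1)^{n-k}\binom nk p_n(y_0+kh),
\]
and its norm is at most $2^nM$. Hence
$\|p_n\|\leq M(2n/\delta)^n/n!\leq M(2e/\delta)^n$.

\end{document}
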